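\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zmax}{Z_{\max}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\lc}{\lambda_{\mathrm{c}}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\poly}{poly}

\title{Polymer Dynamics via Cliques: The Sharp Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
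\maketitle

\begin{abstract}
An abstract polymer model is a hard-core model with non-uniform weights on a graph that is usually exponentially large but covered by a small number $m$ of cliques. Friedrich, G\"obel, Krejca, and Pappik gave sampling and counting algorithms with runtime polynomial in $m$ under their clique dynamics condition. We determine how far this condition can be relaxed: all weights may be multiplied by $\e$, and by no larger constant unless $\mathrm{NP}=\mathrm{RP}$. The result includes the factor $\e$ itself, and it needs neither of the two boundedness assumptions of the earlier theorem. For every factor below $\e$, the clique dynamics has a relaxation time of optimal order. The main ingredient is a bound on spectral independence that does not depend on degrees or on lower bounds for marginals. It also yields the optimal relaxation time for the hard-core model below the tree threshold of the spectral radius, uniformly in the maximum degree.
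\end{abstract}

\section{Introduction}

Many spin systems at low temperature consist of a ground state with scattered local defects. Statistical physics studies such systems by treating the defects as particles that repel each other. Helmuth et al.~\cite{HPR} turned this point of view into algorithms, and it is now a standard way to sample from spin systems in regimes where local Markov chains on the spins are slow. How large a regime one obtains depends on how heavy the defects are allowed to be. This article answers that question for the following general setting.

A \emph{polymer model} $\Pc=(\Cc,w,\not\sim)$ has a countable set $\Cc$ of \emph{polymers}, weights $w_\gamma>0$, and a symmetric, reflexive \emph{incompatibility} relation $\not\sim$. Finite sets of pairwise compatible polymers are \emph{families}. The \emph{partition function}, assumed finite, and the \emph{Gibbs distribution} are
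\[
 Z=\sum_{\Gamma\text{ family}}\ \prod_{\gamma\in\Gamma}w_\gamma
 \qquad\text{and}\qquad
 \mu(\Gamma)=\frac1Z\prod_{\gamma\in\Gamma}w_\gamma .
\]
Joining distinct incompatible polymers gives the \emph{polymer graph} $G$, whose finite independent sets are the families. We write $N(\gamma)$ for the neighborhood of $\gamma$ in $G$, so $\gamma\notin N(\gamma)$.

The size of an instance is measured by a \emph{clique cover}, that is, by cliques $\Lambda_1,\dots,\Lambda_m$ of $G$ whose union is $\Cc$. For a spin system on $n$ sites, one usually has $m=n$, whereas $|\Cc|$ is exponential in $n$. Let $\Zmax=\max_i\,(1+\sum_{\gamma\in\Lambda_i}w_\gamma)$. We consider two tasks, each to be solved in time $\poly(m/\eps)$.
\begin{enumerate}
\item[(1)] \emph{$\eps$-approximate sampling:} output a family whose law is within total-variation distance $\eps$ of $\mu$.
\item[(2)] \emph{Randomized $\eps$-approximation:} output a number that lies in $[(1-\eps)Z,(1+\eps)Z]$ with probability at least $3/4$.
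\end{enumerate}

\subsection{Known Algorithmic Results}

\paragraph{(i) Polymer Models}
Algorithms based on the cluster expansion~\cite{HPR,JKP} need a convergence criterion, such as that of Koteck\'y and Preiss~\cite{KP}. Chen et al.~\cite{CGG} introduced a Markov chain on families, and Blanca et al.~\cite{BCP} gave a perfect sampler with near-linear runtime for polymers that are subgraphs of a bounded-degree graph.

The work closest to ours is by Friedrich et al.~\cite{FGKP}. Their \emph{clique dynamics condition} asks for a function $f\colon\Cc\to\R_{>0}$ with
\begin{equation}\label{eq:old}
 \sum_{\gamma'\in N(\gamma)}f(\gamma')\frac{w_{\gamma'}}{1+w_{\gamma'}}\le f(\gamma)\qquad\text{for all }\gamma\in\Cc .
\end{equation}
It is implied by the criteria of~\cite{KP} and~\cite{FP} and by the mixing condition of~\cite{CGG}. Their main theorem solves both tasks if
(a)~inequality~\eqref{eq:old} holds with $\e^{-\poly(m)}\le f\le\e^{\poly(m)}$,
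(b)~$\Zmax\le\poly(m)$, and
(c)~the Gibbs distribution of each single clique can be sampled efficiently.

\paragraph{(ii) The Hard-Core Model}
For a uniform weight $\lambda$ and maximum degree $\Delta$, the computational threshold is $\lc(\Delta-1)$, where
\[
 \lc(d)=\frac{d^d}{(d-1)^{d+1}}\sim\frac{\e}{d}.
\]
See~\cite{Weitz} for the algorithm and~\cite{SS,GSV} for hardness. The Glauber dynamics mixes rapidly below this threshold~\cite{ALO,CFYZ,CE} and at it~\cite{CCYZ}. For uniform weights, the clique dynamics also mixes rapidly below it~\cite{FGKPspheres}. The constant $\e$ appears as well for repulsive point processes with bounded activity~\cite{MP,KVZ}.

The degree can be replaced by the connective constant for correlation decay~\cite{SSSY}. Efthymiou~\cite{Eft1,Eft2} replaces it by the spectral radius $\rho$ or by a local connective constant for the Glauber dynamics on graphs of bounded degree. His bound on spectral independence for $\lambda<\lc(\rho)$ grows like $(\Delta/\rho)^{1/2}$.

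\paragraph{Comparison of the Two Settings}
For uniform weights, \eqref{eq:old} with constant $f$ gives $\lambda\le1/(\Delta-1)$, which misses the threshold by a factor of about $\e$. The sharp results in~(ii) do not carry over to polymer models. They compare the largest weight with a degree-like parameter, whereas polymer weights differ by exponential factors, and even the total weight of a neighborhood is unbounded.

A recent criterion of Chen et al.~\cite{CCCYZ} (see also~\cite{GJMPPS}) does allow arbitrary weights. It uses the least eigenvalue of a weighted adjacency matrix and is incomparable with our condition. It is stronger on some graphs that are far from bipartite, but on bipartite polymer graphs it does not go beyond~\eqref{eq:old}.

\subsection{Our Results}

We consider the following family of conditions, which get weaker as $c$ grows.

\begin{condition}[$c$-Condition]\label{cond}
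Let $c>0$. A polymer model satisfies the \emph{$c$-condition} if there is a function $f\colon\Cc\to\R_{>0}$ such that, for all $\gamma\in\Cc$,
\[
 \sum_{\gamma'\in N(\gamma)}f(\gamma')\frac{w_{\gamma'}}{c+w_{\gamma'}}\le f(\gamma).
\]
\end{condition}

The $c$-condition says exactly that the weights $w/c$ satisfy~\eqref{eq:old}. A convenient sufficient form is $\sum_{\gamma'\in N(\gamma)}f(\gamma')w_{\gamma'}\le c\,f(\gamma)$. Our main theorem raises $c$ from $1$ to $\e$, and it removes both the bounds on $f$ and assumption~(b). Computational feasibility is the access model of~\cite{FGKP}, recalled in Section~\ref{sec:algo}.

\begin{theorem}\label{thm:main}
Consider a computationally feasible polymer model with a clique cover of size $m$. Assume that it satisfies the $\e$-condition and that the Gibbs distribution restricted to any one clique of the cover can be sampled in time $\poly(m)$. Then, for all $\eps\in(0,1]$, both $\eps$-approximate sampling from $\mu$ and a randomized $\eps$-approximation of $Z$ are possible in time $\poly(m/\eps)$.
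\end{theorem}

The algorithm does not need to know $f$. The known hardness results for the hard-core model show that the constant is best possible.

\begin{proposition}\label{prop:hard}
Let $c>\e$. Unless $\mathrm{NP}=\mathrm{RP}$, both conclusions of Theorem~\ref{thm:main} fail under the $c$-condition, even for constant $f$ and bounded $\Zmax$.
\end{proposition}

Behind Theorem~\ref{thm:main} is a new bound for the Markov chain of~\cite{FGKP}, the \emph{clique dynamics}. Let $\trel$ and $\tau(\eps)$ be its relaxation time and its worst-case mixing time.

\begin{theorem}\label{thm:mix}
There is an absolute constant $\kappa$ with the following property. If a polymer model with a clique cover of size $m$ satisfies the $c$-condition for $c=(1-\delta)\e$ with $\delta\in[0,1)$, then, with $\Theta=\min\{m,1/\delta\}$,
\[
 \trel=O\big(\Theta^{\kappa}\,m\Zmax\big)
 \qquad\text{and}\qquad
 \tau(\eps)=O\big(\Theta^{\kappa}\,m^2\Zmax\ln(2m\Zmax)\ln(2/\eps)\big).
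\]
\end{theorem}

For every fixed $c<\e$, the factor $\Theta^\kappa$ is bounded, and the resulting relaxation time $O(m\Zmax)$ is tight in both parameters (Section~\ref{sec:dyn}). Table~\ref{tab} compares our results with~\cite{FGKP}.

\begin{table}[t]
\centering\small
\caption{Comparison with the previous theorem for abstract polymer models.}\label{tab}
\medskip
\begin{tabular}{lll}
\toprule
 & \textbf{Friedrich et al.~\cite{FGKP}} & \textbf{This article}\\
\midrule
Range of $c$ & $c\le1$ & $c\le\e$ (optimal)\\
Assumption on $f$ & $\e^{-\poly(m)}\le f\le\e^{\poly(m)}$ & none\\
Assumption on $\Zmax$ & $\Zmax\le\poly(m)$ & none\\
$\tau(1/4)$ for $c=1$ & $O\big(m^3\Zmax\ln^2(m^2\Zmax^2 f_{\max}/f_{\min})\big)$ & $O\big(m^2\Zmax\ln(2m\Zmax)\big)$\\
\bottomrule
\end{tabular}
\end{table}

For uniform weights, the $\e$-condition gives $\lambda\le\e/(\Delta-1)$, which matches the threshold only asymptotically. Our method also gives the exact threshold, in a form that does not involve the maximum degree.

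\begin{theorem}\label{thm:tree}
Let $G$ be finite, let $d\ge2$ and $C\ge1$, and let $f\colon\Cc\to\R_{>0}$ satisfy, for all $v_0\in\Cc$ and $k\ge1$,
\[
 \sum_{\text{self-avoiding paths }v_0,v_1,\dots,v_k}f(v_k)\le C\,d^k f(v_0).
\]
If all weights are at most $(1-\delta)\lc(d)$ with $\delta\in[0,1)$, then the bounds of Theorem~\ref{thm:mix} hold, with $\kappa$ and the implied constants depending only on $C$.
\end{theorem}

For example, let $\rho\ge2$ bound the spectral radius of an $n$-vertex graph, and take $C=1$, $d=\rho$, and a Perron vector on each component as $f$. With singleton cliques, the chain is the Glauber dynamics. Its relaxation time is then $O(n\delta^{-\kappa})$ for $\lambda\le(1-\delta)\lc(\rho)$, with absolute constants, and it mixes in polynomial time at $\lambda=\lc(\rho)$.

Two quantitative questions remain open. First, our mixing time is quadratic in $m$, and we do not prove a bound of order $m\ln m$. The routes from spectral independence to such a bound in~\cite{CE,MY} use marginal estimates that polymer models need not satisfy. Second, our proof gives $\kappa=610$ in Theorem~\ref{thm:mix}, which we have not tried to optimize.

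\subsection{Outline}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:dyn} analyzes the chain, and its main new step is Lemma~\ref{lem:two}. Section~\ref{sec:algo} derives the algorithms, and Section~\ref{sec:trunc} combines them with truncation. The longer proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

From now on, we denote polymers by $u,v,a,b$ and a random family by $X$. We write $X+v$ and $X-v$ for adding and removing a polymer, $\one_v$ for the indicator of $v\in X$, and $\pi_v=w_v/(1+w_v)$. Every family has at most $m$ elements.

\subsection{Restricted Polymer Models}

We identify a set $H\subseteq\Cc$ with the subgraph it induces. Its partition function and Gibbs distribution are $Z_H$ and $\mu_H$, and $p_H(a)=\mu_H(a\in X)\le\pi_a$. The $c$-condition passes to every $H$. If $w$ satisfies it, then $\theta w$ satisfies the $\theta c$-condition.

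Let $G$ be finite, and fix an order of its vertices. For $a\in H$ with neighbors $a_1<\dots<a_r$ in $H$, put
\[
 H_j=H-a-a_1-\dots-a_{j-1}\qquad(1\le j\le r+1).
\]
Telescoping $Z_{H_{r+1}}/Z_{H_1}$ gives the recursion of Weitz~\cite{Weitz},
\begin{equation}\label{eq:weitz}
 \frac{p_H(a)}{1-p_H(a)}=w_a\prod_{j=1}^r\big(1-p_{H_j}(a_j)\big).
\end{equation}
We define the \emph{response} of $b$ to $a$ recursively by
\[
 T_H(a,b)=p_H(a)\Big(\one\{a=b\}+\sum_{j=1}^rT_{H_j}(a_j,b)\Big).
\]
For $g\colon\Cc\to\R_{>0}$, we thus have $\sum_bT_H(a,b)g(b)=\sum_{k\ge0}y^k_H(a)$, where
\begin{equation}\label{eq:y}
 y^0_H(a)=p_H(a)g(a)\qquad\text{and}\qquad y^k_H(a)=p_H(a)\sum_jy^{k-1}_{H_j}(a_j).
\end{equation}

Last, let $\sigma(H,w)$ be the least $\sigma$ such that
\[
 \Var_{\mu_H}\Big(\sum_v\xi_v\one_v\Big)\le\sigma\sum_v\xi_v^2\,p_H(v)\qquad\text{for all }\xi\in\R^H .
\]
This is a form of spectral independence~\cite{ALO}. Since $|X|\le m$, the Cauchy--Schwarz inequality gives $\sigma(H,w)\le m$.

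\subsection{Markov Chains}

One step of the clique dynamics picks $i\in\{1,\dots,m\}$ uniformly and draws $\Gamma\sim\mu_{\Lambda_i}$. If $\Gamma=\emptyset$, it moves from $X$ to $X\setminus\Lambda_i$. Otherwise it moves to $X\cup\Gamma$ if that is a family, and stays at $X$ if not. For families $X$ and $X+v$ with $v\notin X$, the transition matrix $P$ satisfies
\begin{equation}\label{eq:P}
 P(X,X+v)=\frac{w_vz_v}{m},\qquad P(X+v,X)=\frac{z_v}{m},\qquad\text{where}\quad
 z_v=\sum_{i\colon v\in\Lambda_i}\frac1{Z_{\Lambda_i}}\in\Big[\frac1{\Zmax},m\Big].
\end{equation}
Hence $P$ is reversible with respect to $\mu$. The \emph{Poincar\'e constant} of the model is the least $\Pi$ such that all bounded functions $F$ satisfy
\[
 \Var_\mu F\le\Pi\,\Ec(F),\qquad\text{where}\quad\Ec(F)=\E_\mu\sum_{v\in X}\big(F(X)-F(X-v)\big)^2 .
\]

\section{Polymer Dynamics}\label{sec:dyn}

In Lemmas~\ref{lem:resp} to~\ref{lem:field}, the polymer graph is finite. The first lemma is a version of the usual bound on influences by sums over self-avoiding paths~\cite{Weitz,CLV}.

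\begin{lemma}\label{lem:resp}
For $S\subseteq\Cc$, let $E_S$ be the event $X\cap S=\emptyset$. Then, for all $H$ and $a\in H$,
\[
 \big|\mu_H(E_S)-\mu_{H-a}(E_S)\big|\le\sum_{b\in S}T_H(a,b).
\]
\end{lemma}

Next, we bound the responses. The use of square roots follows the potential method~\cite{SSSY,MP}. To handle heavy polymers, we also use that the recursion never returns to the polymer it came from.

\begin{lemma}\label{lem:sqrt}
Assume the $c$-condition with function $f$, where $1\le c=(1-\delta)\e<\e$. Then, for all $H$ and $a\in H$,
\[
 \sum_bT_H(a,b)\sqrt{f(b)}\le\Big(1+\frac{2\e}{\delta}\Big)\pi_a\sqrt{f(a)} .
\]
\end{lemma}

The standard next step would be to bound a weighted row sum of the influence matrix. This means summing Lemma~\ref{lem:sqrt} over $a\in N(v)$ and comparing the result with $\sqrt{f(v)}$. That step fails here, because $\sum_{a\in N(v)}\pi_a\sqrt{f(a)/f(v)}$ is unbounded. It is large if $v$ has many neighbors with small $f$, which is typical for a large polymer. The following lemma avoids this loss.

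\begin{lemma}\label{lem:two}
Let $f,g\colon\Cc\to\R_{>0}$ and $A,K>0$. Assume that
\begin{enumerate}
\item[(i)] $\sum_{u\in N(v)}\pi_uf(u)\le Af(v)$ for all $v$, and
\item[(ii)] $\sum_bT_H(a,b)g(b)\le K\pi_ag(a)$ for all $H$ and $a\in H$.
\end{enumerate}
Then $\sigma(G,w)\le1+A+8A^2K$.
\end{lemma}

No relation between $f$ and $g$ is required. The proof splits the correlation of $u$ and $v$ into pieces, indexed by one dyadic scale of $f/g$ in $N(v)$ and one in $N(u)$. Each piece can be estimated starting from either polymer. Whatever one direction loses, the other gains.

\begin{corollary}\label{cor:si}
If the $c$-condition holds with $0<c<\e$, then $\sigma(G,w)\le610/(1-c/\e)$.
\end{corollary}

\begin{proof}
Let $\delta=1-c/\e$. For $c\ge1$, we have $\pi_u\le c\,w_u/(c+w_u)$. So Lemma~\ref{lem:two} applies with $A=\e$, $g=\sqrt f$, and $K=1+2\e/\delta$. It gives $\sigma\le(1+\e+8\e^2+16\e^3)/\delta\le385/\delta$. For $c<1$, the $1$-condition holds, and $385/(1-1/\e)\le610$.
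\end{proof}

We pass from $\sigma$ to the Poincar\'e constant in two steps. The first treats small weights by path coupling. It is also a special case of the criterion in~\cite{CCCYZ,GJMPPS}.

\begin{lemma}\label{lem:base}
Under the $c$-condition with $c<1$, it holds that $\Pi\le1/(1-c)$.
\end{lemma}

The second step scales the weights down. This is the field dynamics of Chen et al.~\cite{CFYZ} in the formulation of Chen and Eldan~\cite{CE}; see also~\cite{CCCYZ}. Integrating a bound of order $1/\delta$ in order to reach the critical point is an idea from~\cite{CCYZ}. We include a proof to make clear that no marginal bounds enter.

\begin{lemma}\label{lem:field}
Let $\delta\in[0,1)$, $\theta_0\in(0,1)$, and $\kappa\ge1$. Assume that the weights $\theta_0w$ satisfy the $\frac12$-condition, and that
\[
 \sigma(H,\theta w)\le\frac{\kappa}{1-\theta(1-\delta)}\qquad\text{for all $H$ and all }\theta\in[\theta_0,1).
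\]
Then $\Pi\le2(\e\Theta/\theta_0)^\kappa$, where $\Theta=\min\{m,1/\delta\}$.
\end{lemma}

Last, we return to the clique dynamics. A short burn-in removes any dependence on the smallest weight.

\begin{lemma}\label{lem:times}
For every polymer model, $\trel\le m\Zmax\Pi$ and
\[
 \tau(\eps)=O\big((1+\Pi)\,m^2\Zmax\ln(2m\Zmax)\ln(2/\eps)\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Let $\Cc$ be finite first. By Corollary~\ref{cor:si}, Lemma~\ref{lem:field} applies with $\theta_0=1/(2\e)$ and $\kappa=610$. Hence $\Pi\le2(2\e^2\Theta)^{610}$.

If $\Cc$ is infinite, take finite sets $H_n\uparrow\Cc$. Then $\mu_{H_n}=\mu(\,\cdot\mid X\subseteq H_n)$ and $\mu(X\subseteq H_n)\to1$. For bounded $F$, both sides of the Poincar\'e inequality converge, so the same bound on $\Pi$ holds. Lemma~\ref{lem:times} completes the proof.
\end{proof}

To see that the relaxation time is tight, let $G$ consist of $m$ disjoint edges with equal weights, and let the edges be the cliques. The $c$-condition holds for every $c$, with $f\equiv1$. For an edge $uv$, the function $\one_u-\one_v$ is an eigenfunction of $P$ with eigenvalue $1-1/(m\Zmax)$.

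\subsection{Comparison to the Tree Threshold}

For Theorem~\ref{thm:tree}, only Lemma~\ref{lem:sqrt} has to be replaced. We use H\"older's inequality with the exponent found by Sinclair et al.~\cite{SSSY}, and then apply Lemma~\ref{lem:two}.

\begin{lemma}\label{lem:tree}
Under the assumptions of Theorem~\ref{thm:tree} with $\delta>0$, it holds that $\sigma(G,w)=O(C^3/\delta)$ and $\sum_{u\in N(v)}w_uf(u)\le8Cf(v)$ for all $v$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
The assumption on paths passes to induced subgraphs. For $\theta<1$, Lemma~\ref{lem:tree} applies to the weights $\theta w$, with $1-\theta(1-\delta)$ in place of $\delta$. Its second claim uses only $w\le\lc(d)$ and shows that $w/(16C)$ satisfies the $\frac12$-condition. Now use Lemma~\ref{lem:field} with $\theta_0=1/(16C)$ and $\kappa=O(C^3)$, followed by Lemma~\ref{lem:times}.
\end{proof}

\section{Algorithmic Results}\label{sec:algo}

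As in~\cite{FGKP}, a model with a clique cover is \emph{computationally feasible} if each of the following takes time $\poly(m)$: drawing a uniform clique of the cover, testing membership in such a clique, testing incompatibility, computing a weight, and elementary set operations on families.

\subsection{Sampling From the Gibbs Distribution}

If $\Zmax\le\poly(m)$, then it suffices to run the clique dynamics. In general, the chain can be arbitrarily slow, as the example after Theorem~\ref{thm:mix} shows. However, the $\e$-condition forces very heavy polymers to be almost decoupled from the rest, so we can treat them separately.

\begin{lemma}\label{lem:heavy}
Under the assumptions of Theorem~\ref{thm:main}, let $W\ge100$. In time $\poly(mW)$, one can compute a random set $L$ of at most $2m$ polymers that induces a subgraph of maximum degree at most one. With probability at least $1-1/W$, the set $R=\Cc\setminus(L\cup N(L))$ has the following properties.
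\begin{enumerate}
\item[(i)] Every clique $\Lambda_i$ that meets $R$ satisfies $Z_{\Lambda_i}\le3W^2$.
\item[(ii)] It holds that $\mu(X\subseteq L\cup R)\ge1-O(m/W)$.
\end{enumerate}
\end{lemma}

\subsection{Approximation of the Partition Function}

For counting, we use the following reduction, which needs no condition on the weights.

\begin{lemma}[{\cite[Section 4.2]{FGKP}}]\label{lem:count}
A randomized $\eps$-approximation of $Z$ can be computed from $O(m\Zmax/\eps^2)$ independent $\eps/(5m\Zmax)$-approximate samples from each of the distributions $\mu_{\Lambda_1\cup\dots\cup\Lambda_i}$, $1\le i\le m$.
\end{lemma}

An upper bound on $\Zmax$ may be used in its place. The proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:hard} are in Appendix~\ref{app:algo}.

\section{Truncation of Polymer Cliques}\label{sec:trunc}

In applications, a clique is usually sampled by discarding its large polymers and listing the rest. Our condition is compatible with this procedure. Let each polymer $v$ have a size $|v|>0$.

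\begin{corollary}
Consider a computationally feasible model that satisfies the $\e$-condition. Let $h\colon\R\to\R_{>0}$ be increasing and invertible, and assume that $\sum_{v\in\Lambda_i}h(|v|)w_v\le B\le\poly(m)$ for all $i$. Assume also that the polymers of size at most $h^{-1}(x)$ in each clique can be listed in time $\poly(mx)$. Then the conclusions of Theorem~\ref{thm:main} hold.
\end{corollary}

\begin{proof}
Let $H$ consist of the polymers of size at most $h^{-1}(4Bm/\eps)$. As in~\cite[Section~5]{FGKP}, the remaining polymers have total weight at most $\eps/(4m)$ per clique. So $Z_H/Z=\mu(X\subseteq H)\ge1-\eps/4$. The model on $H$ satisfies the $\e$-condition, and its cliques can be listed in time $\poly(m/\eps)$. Run the algorithm of Theorem~\ref{thm:main} on it with error $\eps/2$.
\end{proof}

\appendix

\section{Appendix: Polymer Dynamics}

\paragraph{Proof of Lemma~\ref{lem:resp}}
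We use induction on $|H|$. Conditioning on whether $a\in X$ shows that the left-hand side equals
\[
 p_H(a)\,\big|\mu_H(E_S\mid a\in X)-\mu_{H-a}(E_S)\big| .
\]
If $a\in S$, this is at most $p_H(a)\le T_H(a,a)$. Otherwise it equals $p_H(a)|\mu_{H_{r+1}}(E_S)-\mu_{H_1}(E_S)|$. Since $H_{j+1}=H_j-a_j$, the induction hypothesis bounds it by $p_H(a)\sum_j\sum_{b\in S}T_{H_j}(a_j,b)$. \qed

\paragraph{Proof of Lemma~\ref{lem:sqrt}}
Put $\phi_v=w_v/(c+w_v)$. Since $c\ge1$, we have $\phi_v\le\pi_v\le c\phi_v$. The $c$-condition gives $f(u)\ge\phi_af(a)$ for $u\in N(a)$. Inserting this into the condition at $a$ yields
\begin{equation}\label{eq:nbr}
 \phi_a\sum_{u\in N(a)}\phi_u\le1 .
\end{equation}

Fix $H$ and $a$, and abbreviate $\phi=\phi_a$, $p=p_H(a)$, $p_j=p_{H_j}(a_j)$, and $t=\sum_jp_j$. Then $t\le c\sum_j\phi_{a_j}$, so $\phi t\le c$ by~\eqref{eq:nbr}. From~\eqref{eq:weitz} and $w_a=c\phi/(1-\phi)$, we get
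\[
 p\le\frac{w_a}{\e^t+w_a}=\frac{c\phi}{(1-\phi)\e^t+c\phi}.
\]
We claim that
\begin{equation}\label{eq:scalar}
 pt\le c\phi\qquad\text{and}\qquad pt\Big(1-\frac{\phi t}{c}\Big)\le\frac c\e\,\phi .
\end{equation}
For the first inequality, the denominator above is at least $(1-\phi)\e t+\phi^2t\ge t$. The second follows from
\[
 t(c-\phi t)=(1-\phi)ct+\phi\,t(c-t)\le(1-\phi)\frac c\e\,\e^t+\phi\frac{c^2}4\le\frac c\e\big((1-\phi)\e^t+c\phi\big).
\]

Let $s_H(a)=\sum_j\phi_{a_j}f(a_j)\le f(a)$, and use~\eqref{eq:y} with $g=\sqrt f$. We prove by induction on $k\ge1$ that, for all $H$ and $a$,
\begin{equation}\label{eq:ind}
 \frac{y_H^k(a)^2}{p_H(a)}\le c^2\Big(\frac c\e\Big)^{k-1}\phi_a\,s_H(a).
\end{equation}
By the Cauchy--Schwarz inequality,
\[
 \frac{y^k_H(a)^2}{p}\le pt\sum_j\frac{y^{k-1}_{H_j}(a_j)^2}{p_j}.
\]
For $k=1$, the sum is $\sum_jp_jf(a_j)\le c\,s_H(a)$, and~\eqref{eq:ind} follows from the first part of~\eqref{eq:scalar}.

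For $k\ge2$, the sum is at most $c^2(c/\e)^{k-2}\sum_j\phi_{a_j}s_{H_j}(a_j)$. The polymer $a$ is a neighbor of $a_j$ that does not belong to $H_j$. So the $c$-condition at $a_j$ gives $s_{H_j}(a_j)\le f(a_j)-\phi f(a)$. Using $f(a)\ge s_H(a)$, we obtain
\[
 \sum_j\phi_{a_j}s_{H_j}(a_j)\le s_H(a)-\phi f(a)\sum_j\phi_{a_j}\le s_H(a)\Big(1-\frac{\phi t}c\Big).
\]
The second part of~\eqref{eq:scalar} now gives~\eqref{eq:ind}.

Since $p$ and $\phi$ are at most $\pi_a$, it follows that $y^k_H(a)\le c(1-\delta)^{(k-1)/2}\pi_a\sqrt{f(a)}$ for $k\ge1$. We sum over $k$, add $y^0_H(a)\le\pi_a\sqrt{f(a)}$, and use $1-\sqrt{1-\delta}\ge\delta/2$. \qed

\paragraph{Proof of Lemma~\ref{lem:two}}
Write $p_v=p_G(v)$ and $M(u,v)=\Cov(\one_u,\one_v)/\sqrt{p_up_v}$. Then $\sigma(G,w)$ is the largest eigenvalue of $M$. It thus suffices to bound $\sum_{u,v}|M(u,v)|\xi_u\xi_v$ for a non-negative unit vector $\xi$. All sums are over ordered pairs.

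The diagonal contributes at most $1$. For adjacent $u$ and $v$, we have $|M(u,v)|=\sqrt{p_up_v}\le\sqrt{\pi_u\pi_v}$, and
\[
 \xi_u\xi_v\sqrt{\pi_u\pi_v}\le\frac12\,\xi_v^2\,\pi_u\frac{f(u)}{f(v)}+\frac12\,\xi_u^2\,\pi_v\frac{f(v)}{f(u)} .
\]
By~(i), these pairs contribute at most $A$. It remains to treat distinct non-adjacent $u$ and $v$.

\medskip\noindent\emph{Splitting the correlation.}
Let $B_v$ be the event $X\cap N(v)=\emptyset$. Given $X\setminus\{u,v\}$, the variables $\one_u$ and $\one_v$ are independent, with means $\pi_u\one_{B_u}$ and $\pi_v\one_{B_v}$. Hence $p_v=\pi_v\mu(B_v)$ and
\begin{equation}\label{eq:M}
 M(u,v)=\sqrt{\pi_u\mu(B_u)\,\pi_v\mu(B_v)}\ \Big(\frac{\mu(B_u\cap B_v)}{\mu(B_u)\mu(B_v)}-1\Big).
\end{equation}
Give each polymer the level $\ell(a)=\lfloor\log_2(f(a)/g(a))\rfloor$. For $i\in\mathbb Z$, let $N_i(v)=\{a\in N(v)\colon\ell(a)\le i\}$, and let $B_{v,i}$ be the event $X\cap N_i(v)=\emptyset$. Define
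\[
 r_{ij}=\frac{\mu(B_{v,i}\cap B_{u,j})}{\mu(B_{v,i})\mu(B_{u,j})},\qquad
 D_{ij}(v,u)=r_{ij}-r_{i-1,j}-r_{i,j-1}+r_{i-1,j-1}.
\]
Only finitely many $D_{ij}(v,u)$ are non-zero, and $r_{ij}=1$ if $i$ or $j$ is small enough. So the last factor in~\eqref{eq:M} equals $\sum_{i,j}D_{ij}(v,u)$. By construction,
\begin{equation}\label{eq:sym}
 D_{ij}(v,u)=D_{ji}(u,v).
\end{equation}

\medskip\noindent\emph{Estimating one piece from the side of $v$.}
Order $N(v)$ by non-decreasing level. For $a\in N(v)$, let $G^{v,a}$ be $G$ without the neighbors of $v$ that precede $a$. This graph does not depend on $u$. We have
\[
 r_{ij}-r_{i-1,j}=\frac{\mu_{G-N_i(v)}(B_{u,j})-\mu_{G-N_{i-1}(v)}(B_{u,j})}{\mu(B_{u,j})} .
\]
Delete the neighbors of $v$ of level $i$ one at a time, and apply Lemma~\ref{lem:resp} to each deletion. Since $\mu(B_u)\le\mu(B_{u,j})$, this gives
\[
 \mu(B_u)\,|r_{ij}-r_{i-1,j}|\le Q_{ij}(v,u):=\sum_{\substack{a\in N(v)\\ \ell(a)=i}}\ \sum_{b\in N_j(u)}T_{G^{v,a}}(a,b).
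\]
The same holds for $j-1$, and $Q_{i,j-1}\le Q_{ij}$. Therefore
\begin{equation}\label{eq:piece}
 \mu(B_u)\,|D_{ij}(v,u)|\le2Q_{ij}(v,u).
\end{equation}

\medskip\noindent\emph{Summing the pieces.}
Let $\omega_{ij}(v,u)=2^{i-j}f(u)/f(v)$, so that $\omega_{ji}(u,v)=1/\omega_{ij}(v,u)$. The inequality of arithmetic and geometric means gives
\[
 \xi_u\xi_v\sqrt{\pi_u\mu(B_u)\,\pi_v\mu(B_v)}\le
 \frac12\,\xi_v^2\,\pi_u\mu(B_u)\,\omega_{ij}(v,u)+\frac12\,\xi_u^2\,\pi_v\mu(B_v)\,\omega_{ji}(u,v).
\]
Multiply by $|D_{ij}(v,u)|$ and sum over $i$, $j$, and all distinct non-adjacent $u,v$. By~\eqref{eq:sym}, the two terms on the right have the same sum. By~\eqref{eq:M} and~\eqref{eq:piece}, these pairs thus contribute at most $2\sum_v\xi_v^2\,S_v/f(v)$, where
\begin{align*}
 S_v&=\sum_{u}\sum_{i,j}2^{i-j}\,\pi_uf(u)\,Q_{ij}(v,u)\\
 &\le\sum_{a\in N(v)}2^{\ell(a)}\sum_bT_{G^{v,a}}(a,b)\Big(\sum_{j\ge\ell(b)}2^{-j}\Big)\Big(\sum_{u\in N(b)}\pi_uf(u)\Big).
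\end{align*}
The first bracket is at most $4g(b)/f(b)$, and the second is at most $Af(b)$ by~(i). Using $2^{\ell(a)}\le f(a)/g(a)$, then~(ii), and then~(i) again, we get
\[
 S_v\le4A\sum_{a\in N(v)}\frac{f(a)}{g(a)}\,K\pi_ag(a)\le4A^2Kf(v).
\]
So the non-adjacent pairs contribute at most $8A^2K$. \qed

\paragraph{Proof of Lemma~\ref{lem:base}}
Let $\mathcal A(X)$ be the set of $v\notin X$ for which $X+v$ is a family, and write $\nabla_vF(X)=F(X+v)-F(X)$. The form $\Ec$ is the Dirichlet form of the irreducible reversible generator
\[
 \mathcal LF(X)=\sum_{u\in X}\big(F(X-u)-F(X)\big)+\sum_{u\in\mathcal A(X)}w_u\nabla_uF(X).
\]
So it suffices to show that $\alpha\ge1-c$ whenever $\mathcal LF=-\alpha F$ for a non-constant $F$. Put $h_u=f(u)/(c+w_u)$. Scale $F$ so that $|\nabla_uF|\le h_u$ everywhere and $\nabla_vF(X)=h_v$ for some $X$ and $v\in\mathcal A(X)$. Then
\begin{align*}
 -\alpha h_v=\nabla_v\mathcal LF(X)
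 ={}&-(1+w_v)h_v+\sum_{u\in X}\big(\nabla_vF(X-u)-h_v\big)\\
 &+\sum_{u\in\mathcal A(X+v)}w_u\big(\nabla_vF(X+u)-h_v\big)-\sum_{u\in\mathcal A(X)\cap N(v)}w_u\nabla_uF(X).
\end{align*}
The first two sums are non-positive. The last one has absolute value at most $\sum_{u\in N(v)}w_uh_u\le f(v)=(c+w_v)h_v$. Hence $-\alpha h_v\le-(1-c)h_v$. \qed

\paragraph{Proof of Lemma~\ref{lem:field}}
Draw $X\sim\mu$, and let $S$ contain each element of $X$ independently with probability $1-\theta$. Given $S$, the set $X\setminus S$ has the Gibbs distribution of $H^S=G-S-N(S)$ with weights $\theta w$. We mark moments under this conditional law by a superscript $S$. Fix $F$, and let $V(\theta)=\E\Var^SF$. Then $V(1)=\Var_\mu F$.

For a family $S$, put
\[
 M_S=\sum_{X\supseteq S}\mu(X)\theta^{|X\setminus S|},\qquad
 F_S=\frac1{M_S}\sum_{X\supseteq S}\mu(X)\theta^{|X\setminus S|}F(X).
\]
The probability of $S$ is $(1-\theta)^{|S|}M_S$, and its conditional mean is $F_S$. Thus
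\[
 V(\theta)=\E_\mu F^2-\sum_S(1-\theta)^{|S|}M_SF_S^2 .
\]
Let primes denote derivatives in $\theta$, and let $v$ range over $H^S$. We have $M_S'=\sum_vM_{S+v}$ and $(M_SF_S)'=\sum_vM_{S+v}F_{S+v}$. Therefore
\[
 (M_SF_S^2)'=\sum_vM_{S+v}(2F_SF_{S+v}-F_S^2).
\]
Differentiating the factors $(1-\theta)^{|S|}$ and reindexing contributes $-\sum_S(1-\theta)^{|S|}\sum_vM_{S+v}F_{S+v}^2$. Together,
\[
 V'(\theta)=\sum_S(1-\theta)^{|S|}\sum_vM_{S+v}(F_{S+v}-F_S)^2
 =\frac1\theta\,\E\sum_v\frac{\Cov^S(F,\one_v)^2}{p^S_v}.
\]
Here $p^S_v=\theta M_{S+v}/M_S$ is the conditional probability of $v\in X$, and $\Cov^S(F,\one_v)=p^S_v(F_{S+v}-F_S)$.

Let $\xi_v=\Cov^S(F,\one_v)/p^S_v$. The last inner sum equals both $\sum_v\xi_v^2p_v^S$ and $\Cov^S(F,\sum_v\xi_v\one_v)$. By the Cauchy--Schwarz inequality, it is therefore at most $\sigma(H^S,\theta w)\Var^SF$.

Put $\eta(\theta)=\max\{1/\Theta,1-\theta\}$. The assumption and the bound $\sigma\le m$ give $\sigma(H^S,\theta w)\le\kappa/\eta(\theta)$. Since $\theta+\eta(\theta)\ge1$,
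\[
 V'(\theta)\le\frac{\kappa}{\theta\,\eta(\theta)}V(\theta)\le\kappa\Big(\frac1\theta+\frac1{\eta(\theta)}\Big)V(\theta).
\]
As $\int_0^1\mathrm d\theta/\eta(\theta)=1+\ln\Theta$, we get $V(1)\le(\e\Theta/\theta_0)^\kappa V(\theta_0)$. Finally, Lemma~\ref{lem:base} applies to each $H^S$ with weights $\theta_0w$. It yields
\[
 V(\theta_0)\le2\,\E\sum_{v\in X\setminus S}\big(F(X)-F(X-v)\big)^2\le2\,\Ec(F).\tag*{\qed}
\]

\paragraph{Proof of Lemma~\ref{lem:times}}
By~\eqref{eq:P}, we have $\langle F,(I-P)F\rangle_\mu\ge\Ec(F)/(m\Zmax)$. This bounds $\trel$ once we know that $P$ has no negative spectrum.

To check this, fix a clique $\Lambda_i$ and the set $X\setminus\Lambda_i$. The possible states inside the clique are $\emptyset$ and certain polymers $v$, whose total weight $U$ satisfies $1+U\le Z_{\Lambda_i}$. If $U=0$, the update does nothing. Otherwise, summing $(F_v-F_\emptyset)^2\le(1+U)F_v^2+(1+1/U)F_\emptyset^2$ with weights $w_v$ gives
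\[
 \frac1{Z_{\Lambda_i}}\sum_vw_v(F_v-F_\emptyset)^2\le F_\emptyset^2+\sum_vw_vF_v^2 .
\]
So each clique update is positive semidefinite, and so is their average $P$.

For the mixing time, start at any family, and let $t_0=\lceil m\Zmax\ln(8m)\rceil$. Let $\mathcal G$ be the event that every initial polymer is removed at least once within $t_0$ steps. By~\eqref{eq:P} and a union bound, $\Pr[\mathcal G]\ge7/8$.

If $\mathcal G$ occurs and $X_{t_0}=\Gamma$, then the polymers of $\Gamma$ were drawn in distinct steps. The draws are independent, and a given step draws $v$ with probability $w_vz_v/m\le w_v$. Since $Z\le\Zmax^m$,
\[
 \Pr[\mathcal G,\ X_{t_0}=\Gamma]\le t_0^{m}\prod_{v\in\Gamma}w_v\le(t_0\Zmax)^m\mu(\Gamma).
\]
Given $\mathcal G$, the law of $X_{t_0}$ thus has density at most $2(t_0\Zmax)^m$ with respect to $\mu$. By contraction in $L^2(\mu)$, its total-variation distance from $\mu$ is at most $1/8$ after $O(1+\trel\,m\ln(2m\Zmax))$ further steps. This bounds $\tau(1/4)$. The claim follows from $\tau(\eps)\le\lceil\log_2(1/\eps)\rceil\,\tau(1/4)$; see~\cite[Section~4.5]{LP}. \qed

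\paragraph{Proof of Lemma~\ref{lem:tree}}
For $d\ge2$, we have $d\lc(d)=(d/(d-1))^{d+1}\le8$, and so $\lc(d)\le4$. The assumption for $k=1$ gives the second claim. It also gives~(i) of Lemma~\ref{lem:two} with $A=8C$.

Define $\beta$ and $q=1+\beta$ by
\[
 \frac\beta q=\frac{d-1}2\ln\frac d{d-1}.
\]
The right-hand side lies in $[\frac{\ln2}2,\frac12)$, so $\beta\in[\frac12,1)$. We verify~(ii) for $g=f^{1/q}$.

\medskip\noindent\emph{A scalar inequality.}
For $0<R\le w\le\lc(d)$, put
\[
 p=\frac R{1+R},\qquad x=\ln(1+R),\qquad t=\ln\frac wR,\qquad\Xi_w(R)=p^q\Big(\frac tx\Big)^\beta .
\]
The function $\Xi_w$ tends to $0$ at both ends of $(0,w]$, and
\[
 \frac{\mathrm d\ln\Xi_w}{\mathrm d\ln R}=\beta(1-p)\Big(\frac q\beta-\frac{1+R}t-\frac Rx\Big).
\]
The bracket is strictly decreasing in $R$, so its zero is the unique maximizer.

For $w=\lc(d)$, the zero is $R=1/(d-1)$, where $p=1/d$ and $t=dx$. Hence $\max\Xi_{\lc(d)}=1/d$.

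For every $w\le4$, the maximizer has $t<4$. Indeed, $t\ge4$ implies $R<0.08$, and then $(1+R)/t+R/x\le1.08/4+1.08<2\le q/\beta$. For $w\le(1-\delta)\lc(d)$, evaluating at the maximizer now gives
\[
 \max\Xi_w\le\frac1d\Big(\frac t{t+\ln(\lc(d)/w)}\Big)^\beta\le\varphi:=\frac1d\Big(1+\frac\delta4\Big)^{-1/2}.
\]

\medskip\noindent\emph{The recursion.}
Let $x_H(a)=-\ln(1-p_H(a))$ and $t=\sum_jx_{H_j}(a_j)$. By~\eqref{eq:weitz}, these match the variables above, with $w=w_a$ and $p=p_H(a)$. Put $U^k_H(a)=y^k_H(a)^q/x_H(a)^\beta$. H\"older's inequality with exponents $q/\beta$ and $q$ gives
\begin{equation}\label{eq:holder}
 y^k_H(a)\le p_H(a)\,t^{\beta/q}\Big(\sum_jU^{k-1}_{H_j}(a_j)\Big)^{1/q}.
\end{equation}
Hence $U^k_H(a)\le\varphi\sum_jU^{k-1}_{H_j}(a_j)$. Moreover, $U^0_H(a)\le p_H(a)f(a)\le\lc(d)f(a)$, because $p\le x$.

Unrolling this recursion follows distinct self-avoiding paths from $a$. So the sum in~\eqref{eq:holder} is at most
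\[
 \varphi^{k-1}\lc(d)\,Cd^kf(a)\le8C(d\varphi)^{k-1}f(a).
\]
Also, $p_H(a)t^{\beta/q}\le w_a\e^{-t}t^{\beta/q}\le w_a\le5\pi_a$. Since $\frac12\le1/q\le1$, we obtain
\[
 y^k_H(a)\le40C(1+\delta/4)^{-(k-1)/4}\,\pi_ag(a)\qquad(k\ge1).
\]
Summing over $k$ gives~(ii) with $K=O(C/\delta)$, and Lemma~\ref{lem:two} finishes the proof. \qed

\section{Appendix: Algorithmic Results}\label{app:algo}

\paragraph{Proof of Lemma~\ref{lem:heavy}}
Let $\phi_v=w_v/(\e+w_v)$, and call $v$ \emph{heavy} if $w_v\ge W$. Since $Z$ is finite, every non-empty set of polymers has a heaviest element.

\medskip\noindent\emph{Cliques.}
In a finite clique, apply the $\e$-condition to the polymer with the smallest value of $f$. This shows that the values $\phi_v$ in the clique sum to at most $2$, and the same follows for infinite cliques. A clique $\Lambda$ with largest weight $w^*$ therefore satisfies
\begin{equation}\label{eq:Zclique}
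 Z_\Lambda\le1+2(\e+w^*).
\end{equation}

\medskip\noindent\emph{Neighbors of a heavy polymer.}
Let $v$ be heavy, with heaviest neighbor $v'$. The derivation of~\eqref{eq:nbr} is valid for $c=\e$ and gives $\sum_{a\in N(v)}\phi_a\le1+\e/W\le1.03$. Every neighbor $a\ne v'$ thus has $\phi_a\le0.515$ and $w_a\le6\phi_a$. So these neighbors have total weight at most $7$. If $v'$ is heavy, then $\phi_{v'}\ge1-\e/W$, and their total weight is at most $12\e/W$.

In particular, a heavy polymer has at most one heavy neighbor, and there are at most $2m$ heavy polymers.

\medskip\noindent\emph{The construction.}
Call a heavy polymer $v$ \emph{visible} if it lies in a clique of the cover whose largest weight is at most $Ww_v$. By~\eqref{eq:Zclique}, a draw from that clique returns $v$ with probability at least $1/(3W)$. Draw $\lceil3W\ln(2mW)\rceil$ times from each clique, and let $J$ be the set of heavy polymers that appear. Output
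\[
 L=\{v\in J\colon w_v\ge W^2\text{ or }N(v)\cap J\ne\emptyset\}.
\]
With probability at least $1-1/W$, the set $J$ contains all visible polymers. We assume this from now on.

\medskip\noindent\emph{Property (i).}
If the largest weight in $\Lambda_i$ is at least $W^2$, then a polymer of that weight is visible and belongs to $L$. So $\Lambda_i$ is disjoint from $R$. For all other cliques, \eqref{eq:Zclique} gives $Z_{\Lambda_i}\le3W^2$.

\medskip\noindent\emph{Property (ii).}
It suffices to show, for each $v\in L$, that $X$ meets $N(v)\setminus L$ with probability $O(1/W)$.

If $v$ has a neighbor in $J$, then that neighbor is in $L$, and the others have total weight at most $12\e/W$. The claim follows from $p_G(a)\le w_a$.

Otherwise $w_v\ge W^2$. Suppose that a neighbor $v'$ had weight at least $w_v/W$. Then $v'$ would be heavy, with $v$ as its only heavy neighbor. It would thus be visible and belong to $J$, a contradiction. Consequently,
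\[
 \mu(v\notin X)\le\frac{Z_{G-v}}{w_vZ_{G-v-N(v)}}\le\frac1{w_v}\prod_{a\in N(v)}(1+w_a)\le\frac{\e^7(1+w_v/W)}{w_v}=O(1/W).
\]
If $v\in X$, then $X$ avoids $N(v)$, which proves the claim. \qed

\paragraph{Proof of Theorem~\ref{thm:main}}
Apply Lemma~\ref{lem:heavy} with $W$ a sufficiently large constant multiple of $m/\eps$, and assume that it succeeds. There are no edges between $L$ and $R$, so
\[
 \mu(\,\cdot\mid X\subseteq L\cup R)=\mu_L\otimes\mu_R
 \qquad\text{and}\qquad
 \mu(X\subseteq L\cup R)=\frac{Z_LZ_R}{Z}.
\]
By property~(ii), it suffices to solve both tasks for $L$ and for $R$, with error $\eps/4$. The components of $L$ have at most two vertices, so $L$ can be handled exactly.

The model on $R$ satisfies the $\e$-condition and is covered by the non-empty sets $\Lambda_i\cap R$. Their partition functions are at most $3W^2$. A polymer belongs to $R$ exactly if it is compatible with all of $L$, which we can test. To sample from $\mu_{\Lambda_i\cap R}$, draw from $\mu_{\Lambda_i}$ until the result is a subset of $R$. By property~(i), each trial succeeds with probability at least $1/(3W^2)$.

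Hence we can simulate the clique dynamics on $R$ and on each set $(\Lambda_1\cup\dots\cup\Lambda_i)\cap R$. By Theorem~\ref{thm:mix} with $\delta=0$, polynomially many steps suffice. This gives the sampler. Lemma~\ref{lem:count} gives the approximation of $Z_R$, and taking the median of constantly many runs raises its success probability to $0.9$.

Finally, we abort if a rejection loop exceeds a suitable polynomial number of trials. The runtime is then $\poly(m/\eps)$ in all cases. Aborting and the failure of Lemma~\ref{lem:heavy} together have probability at most $\eps/10$. \qed

\paragraph{Proof of Proposition~\ref{prop:hard}}
Since $d\lc(d)\to\e<c$, there are an integer $\Delta\ge3$ and a rational $\lambda$ with $\lc(\Delta-1)<\lambda\le c/(\Delta-1)$. View the hard-core model with weight $\lambda$ on a graph of maximum degree $\Delta$ as a polymer model with singleton cliques. It is computationally feasible, its cliques are trivial to sample, and $\Zmax=1+\lambda$. It satisfies the $c$-condition with $f\equiv1$, because $\Delta\lambda\le c+\lambda$.

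For $\Delta\ge3$ and $\lambda>\lc(\Delta-1)$, there is no fully polynomial randomized approximation scheme for $Z$ on these graphs unless $\mathrm{NP}=\mathrm{RP}$~\cite{SS,GSV}. The class is closed under taking induced subgraphs, so by Lemma~\ref{lem:count} a polynomial-time approximate sampler would yield such a scheme. \qed

\end{document}
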